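\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,fullpage}

\title[A short proof of strong divergence]{A Short Proof of Strong Divergence of Sampling Series
for the Paley-Wiener Space $\mathcal{PW}^1_\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\PW{\mathcal{PW}^1_{\pi}}
\def\Ho{\mathcal{H}^1}
\def\oh{\tfrac{1}{2}}
\def\sumN{\sum_{k=-N}^N}
\def\sinck{\frac{\sin\pi(t-k)}{\pi(t-k)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Boche and Farrell proved that for some function in the Paley-Wiener space $\PW$ the peak value of the
truncated Shannon series tends to infinity along the full sequence of truncations.
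We prove this in a few lines. The Fourier transform of our function is the squared modulus of one
explicit $L^2$ function, and the only tools are Parseval's identity and the integral test.
No kernel estimate and no decomposition into scales is needed.

Squaring an $L^2$ function also gives short proofs of their results on the Hardy space $\Ho$,
on sine wave crossings and on oscillations.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of sampling theory is to decide how well a bandlimited function $f$ is approximated by
the truncated Shannon series
\begin{equation*}
(S_Nf)(t):=\sumN f(k)\sinck .
\end{equation*}
This paper gives a short proof of the main theorem of Boche and Farrell~\cite{BF14} on this problem
(Theorem~\ref{thm:one} below). We then apply the same idea to their three companion theorems.

We first fix notation. The Paley-Wiener space $\PW$ consists of the functions
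\begin{equation*}
f(z)=\frac{1}{2\pi}\int_{-\pi}^{\pi}\hat f(\omega)e^{i\omega z}\,d\omega,\quad z\in\C,
\qquad\text{with}\qquad
\|f\|:=\frac{1}{2\pi}\int_{-\pi}^{\pi}|\hat f(\omega)|\,d\omega<\infty .
\end{equation*}
On the real line such a function satisfies $|f|\leq\|f\|$ and $|f'|\leq\pi\|f\|$, and it vanishes at
infinity. We call $f$ real if it is real on $\R$.

Brown~\cite{Bro67} showed that $S_Nf\to f$ uniformly on bounded intervals for every $f\in\PW$.
Boche and M\"onich~\cite{BM08} showed that $\max_{t\in\R}|(S_Nf)(t)|$ can nevertheless be unbounded in $N$.
This left open whether a subsequence, either fixed in advance or adapted to $f$, always restores
boundedness. Boche and Farrell~\cite[Theorem 2.1]{BF14} excluded both possibilities by proving
\emph{strong} divergence, that is, divergence to infinity in the limit and not only in the $\limsup$.

The work in their proof lies in producing an integrable function whose Fourier coefficients alternate
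in sign and decay more slowly than $1/\log|k|$. They sum trapezoidal windows of widths $2^{l^3}$,
using a uniform norm bound for these windows from an earlier paper.
Boche and M\"onich~\cite{BM15} summed the same windows with telescoping weights and obtained every rate
of divergence $o(\log N)$. Boche and Tampubolon~\cite{BT16} gave another proof, which they describe as
inspired by a construction of Fourier transforms that decay more slowly than a prescribed rate.
The linear structure of the set of strongly divergent signals is studied in~\cite{BMT17}.
One could also get the required function from the theorem of Young and Kolmogorov on convex
coefficients~\cite[Section I.4]{Kat04}. That moves the work into the proof of that theorem, which
sums Fej\'er kernels weighted by second differences.

We take instead $\hat f=|U|^2$ with $U\in L^2$. Integrability is then automatic, and the samples of $f$
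are the autocorrelations of the coefficients of $U$. For a decreasing positive sequence these are bounded
below by means of the inequality $a_na_{n+k}\geq a_{n+k}^2$.
Two ingredients are borrowed. Evaluating a series with alternating samples at $t=N+\oh$ is the approach
of~\cite{BM08,BF14}. The correspondence between autocorrelations and squared moduli is classical and
is associated with Wiener and Khinchin. Our contribution is the observation that, together with
monotonicity, it replaces the whole construction.

Section~\ref{sec:one} contains the complete proof of the main theorem and uses nothing from the later
sections. Section~\ref{sec:hardy} treats the Hardy space, Sections~\ref{sec:sine} and~\ref{sec:own}
treat sine wave crossings, and Section~\ref{sec:osc} treats oscillations.
Results of~\cite{BF14} and~\cite{BM15} are numbered as in the arXiv versions.

\section{Strong Divergence of the Shannon Series in $\PW$}\label{sec:one}

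\begin{theorem}\label{thm:one}
There is a real, even function $f_1\in\PW$ with
\begin{equation*}
\max_{t\in\R}\left|\sumN f_1(k)\sinck\right|\geq\frac{2}{\pi}\sqrt{\log(N+2)}
\qquad\text{for every }N\in\N .
\end{equation*}
In particular, the left side tends to $+\infty$ as $N\to\infty$.
\end{theorem}

Since $f_1$ is bounded, the peak error $\max_t|f_1(t)-(S_Nf_1)(t)|$ also tends to infinity, and so no
choice of subsequence can help. Before the proof we record the corresponding statement for the Valiron
series~\cite[Corollary 2.3]{BF14}.

\begin{corollary}\label{cor:Valiron}
Let $t_0\in\R\setminus\Z$ and
\begin{equation*}
(V_Nf)(t):=f(t_0)\frac{\sin\pi t}{\sin\pi t_0}+(t-t_0)\sumN\frac{f(k)}{k-t_0}\sinck .
\end{equation*}
Then $\sup_{t\in\R}|f_1(t)-(V_Nf_1)(t)|\to+\infty$ as $N\to\infty$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The numbers $a_n=(n+2)^{-1/2}(\log(n+2))^{-3/4}$, $n\geq0$, decrease and are square summable.
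Hence $U(\omega)=\sum_{n\geq0}(-1)^na_ne^{in\omega}$ belongs to $L^2[-\pi,\pi]$, and
\begin{equation}\label{eq:def}
f_1(z):=\frac{1}{2\pi}\int_{-\pi}^{\pi}|U(\omega)|^2e^{i\omega z}\,d\omega
\end{equation}
belongs to $\PW$. It is real and even because $U(-\omega)=\overline{U(\omega)}$.
For integers $k\geq0$, Parseval's identity for the pair $e^{ik\omega}U$, $U$ gives
\begin{equation}\label{eq:key}
(-1)^kf_1(\pm k)=\sum_{n\geq0}a_na_{n+k}\geq\sum_{n\geq k}a_n^2 .
\end{equation}
If $k\leq N$, the last sum is at least
\begin{equation}\label{eq:tail}
\int_{N+2}^\infty\frac{dx}{x(\log x)^{3/2}}=\frac{2}{\sqrt{\log(N+2)}} .
\end{equation}
Since $\sin\pi(N+\oh-k)=(-1)^{N-k}$, we conclude that
\begin{equation}\label{eq:end}
(-1)^N(S_Nf_1)(N+\oh)=\frac1\pi\sumN\frac{(-1)^kf_1(k)}{N+\oh-k}
\geq\frac{2}{\pi\sqrt{\log(N+2)}}\sum_{j=1}^{N+1}\frac1j
\geq\frac2\pi\sqrt{\log(N+2)},
\end{equation}
which is the claim.
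\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Valiron}]
From $\frac{t-t_0}{k-t_0}=1+\frac{t-k}{k-t_0}$ we get
\begin{equation*}
(V_Nf_1)(t)-(S_Nf_1)(t)
=\left(\frac{f_1(t_0)}{\sin\pi t_0}+\frac1\pi\sumN\frac{(-1)^kf_1(k)}{k-t_0}\right)\sin\pi t .
\end{equation*}
As $f_1$ is even and bounded, the terms with indices $k$ and $-k$ add up to $O(k^{-2})$.
The difference is therefore bounded uniformly in $N$ and $t$, and Theorem~\ref{thm:one} applies.
\end{proof}

\section{Divergence for the Hardy Space $\Ho$}\label{sec:hardy}

Let $\Ho$ be the closed subspace of those $f\in\PW$ that vanish at the negative integers.
Equivalently, $\hat f(-\omega)$ is the boundary function of an element of the Hardy space $H^1$ of the disc.
The next result is~\cite[Theorem 3.1]{BF14}. To stay inside $\Ho$, we use $U^2$ in place of $|U|^2$.

\begin{theorem}\label{thm:hardy}
For every sequence of natural numbers $N_l\to\infty$ there is an $f\in\Ho$ with
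\begin{equation*}
\limsup_{l\to\infty}\left(\max_{t\in\R}|(S_{N_l}f)(t)|\right)=+\infty .
\end{equation*}
\end{theorem}

\begin{proof}
Define $q_N$ by $\hat q_N(\omega)=\frac{1}{N+1}\big(\sum_{n=0}^N(-1)^ne^{-in\omega}\big)^2$,
a shifted and modulated Fej\'er kernel. Then $q_N\in\Ho$, $\|q_N\|=1$ by Parseval's identity, and
$(-1)^kq_N(k)=\frac{k+1}{N+1}$ for $0\leq k\leq N$. Evaluating as in~\eqref{eq:end} and putting $j=N-k$,
we find
\begin{equation*}
\pi\,|(S_Nq_N)(N+\oh)|=\sum_{j=0}^N\left(1-\frac{j}{N+1}\right)\frac{1}{j+\oh}\geq\log(N+2)-1 .
\end{equation*}
Thus the norms of the bounded functionals $f\mapsto(S_{N_l}f)(N_l+\oh)$ on $\Ho$ tend to infinity.
The Banach-Steinhaus Theorem gives the required $f$.
\end{proof}

\begin{remark}
Strong divergence cannot occur in $\Ho$, as predicted in~\cite[Conjecture 3.2]{BF14}.
Indeed, Smith~\cite{Smi83} proved that the Fourier partial sums $s_NG$ of any $G\in H^1$ satisfy
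$\sum_{N=1}^n\|s_NG-G\|_{L^1}/N=o(\log n)$. Taking $G(\omega)=\hat f(-\omega)$ gives
$\liminf_N\|S_Nf-f\|=0$ for $f\in\Ho$, so a subsequence of $S_Nf$ converges uniformly on $\R$.
\end{remark}

\section{Reconstruction from Sine Wave Crossings}\label{sec:sine}

Let $h\in\PW$ be real with $\|h\|<1$, and put $F(z)=\sin\pi z-h(z)$.
The zeros of $F$ are the \emph{sine wave crossings} of $h$.
(That $h$ is real is implicit in~\cite{BF14}, where the crossings are points of the real line.)
We locate them by a classical argument, cf.~\cite{DS38}. Since $|\hat h|$ is even,
\begin{equation*}
|h(x+iy)|\leq\|h\|\cosh\pi y,\qquad\text{while}\qquad|\sin\pi(x+iy)|^2=\sin^2\pi x+\sinh^2\pi y .
\end{equation*}
Rouch\'e's Theorem on tall rectangles shows that $F$ has exactly one zero $t_k$ in each strip
$|x-k|<\oh$, $k\in\Z$, that this zero is simple, and that there are no others.
Because $(-1)^kF(k+\oh)\geq1-\|h\|>0$ for all $k$, the zero $t_k$ is real and $(-1)^kF'(t_k)>0$.
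Also $|F|\leq2$ and $|F'|\leq2\pi$ on $\R$. We set
\begin{equation*}
\phi_k(t):=\frac{F(t)}{F'(t_k)(t-t_k)},\qquad (A_Nf)(t):=\sumN f(t_k)\phi_k(t).
\end{equation*}
These are the interpolating functions of~\cite{BF14}, because a real entire function of exponential type
that is bounded on $\R$ is a constant multiple of the symmetric product over its
zeros~\cite[Lecture 17]{Lev96}. The bounds above give
\begin{equation}\label{eq:phi}
(-1)^{M-k}\phi_k(M+\oh)\geq\frac{1-\|h\|}{2\pi(M+1-k)}\qquad\text{for all integers }M\geq k .
\end{equation}

The following is~\cite[Theorem 4.2]{BF14}. Our proof does not need the theorem of Hryniv and Mykytyuk
that is used there.

\begin{theorem}\label{thm:two}
For every real $h\in\PW$ with $\|h\|<1$ there is a real $f_2\in\PW$ with
\begin{equation*}
\lim_{N\to\infty}\left(\max_{t\in\R}|(A_Nf_2)(t)|\right)=+\infty .
\end{equation*}
\end{theorem}

We first adapt the two steps~\eqref{eq:key} and~\eqref{eq:end}.

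\begin{lemma}\label{lem:slow}
If $\epsilon_0\geq\epsilon_1\geq\dots$ and $\epsilon_k\to0$, then some real $f\in\PW$ satisfies
$(-1)^kf(k)\geq\epsilon_{|k|}$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Formulas~\eqref{eq:def} and~\eqref{eq:key} apply to every nonincreasing, square summable sequence $a_n\geq0$.
Take $a_n^2=\sum_{m\geq n/2}(\epsilon_m-\epsilon_{m+1})/(m+1)$. Then
\begin{equation*}
\sum_{n\geq k}a_n^2=\sum_{m\geq k/2}\frac{2m-k+1}{m+1}(\epsilon_m-\epsilon_{m+1}).
\end{equation*}
This is at most $2\epsilon_0$, and the terms with $m\geq k$ contribute at least $\epsilon_k$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $f\in\PW$ be real, and suppose there are $c>0$ and $K\in\N$ with
\begin{equation}\label{eq:hyp}
(-1)^kf(t_k)\geq\frac{c}{\sqrt{\log(|k|+2)}}\qquad\text{for }|k|\geq K .
\end{equation}
Then $(-1)^M(A_Nf)(M+\oh)\to+\infty$ as $N\to\infty$, both for $M=N$ and for $M=N+1$.
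\end{lemma}

\begin{proof}
Consider the terms $(-1)^Mf(t_k)\phi_k(M+\oh)$, $|k|\leq N$. Those with $|k|<K$ tend to zero, since $F$ is
bounded on $\R$. By~\eqref{eq:phi} and~\eqref{eq:hyp} the others are positive, and their sum is at least
\begin{equation*}
\frac{c\,(1-\|h\|)}{2\pi\sqrt{\log(N+2)}}\sum_{k=K}^N\frac{1}{N+2-k}.
\end{equation*}
The last sum equals $\log N+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\delta_k=t_k-k$. Then $2|\delta_k|\leq|\sin\pi\delta_k|=|h(t_k)|\to0$ as $|k|\to\infty$.
Let $f_2$ be the function given by Lemma~\ref{lem:slow} for
\begin{equation*}
\epsilon_k=\frac{1}{\sqrt{\log(k+2)}}+\sup_{|j|\geq k}\sqrt{|\delta_j|}.
\end{equation*}
For all large $|k|$,
\begin{equation*}
(-1)^kf_2(t_k)\geq(-1)^kf_2(k)-\pi\|f_2\|\,|\delta_k|
\geq\epsilon_{|k|}-\pi\|f_2\|\,\epsilon_{|k|}^2\geq\oh\epsilon_{|k|}.
\end{equation*}
So~\eqref{eq:hyp} holds, and Lemma~\ref{lem:sum} applies.
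\end{proof}

\begin{remark}
Crossings with $A\sin\pi z$ for an amplitude $A>\|h\|_\infty:=\sup_\R|h|$ are covered as well.
Divide by $A$, and replace $\|h\|$ by $\|h\|_\infty$ throughout. The two estimates needed,
$|h(x+iy)|\leq\|h\|_\infty\cosh\pi y$ and $\|h'\|_\infty\leq\pi\|h\|_\infty$, are the inequalities of
Duffin-Schaeffer and Bernstein for real entire functions of exponential type at most
$\pi$~\cite[Chapters 6 and 11]{Boa54}.
\end{remark}

\section{Reconstruction of a Function from Its Own Crossings}\label{sec:own}

We now reconstruct the function that generates the nodes, which is the setting
of~\cite[Theorem 5.1]{BF14}. The proof given there starts by prescribing the nodes.
We start from the function, and a small multiple of $f_1$ suffices.

\begin{theorem}\label{thm:three}
There is a real $g\in\PW$ with $\|g\|<\oh$ whose sine wave crossings $t_k$ and interpolating functions
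$\phi_k$ satisfy
\begin{equation*}
\lim_{N\to\infty}\left(\max_{t\in\R}\left|\sumN(\sin\pi t_k)\,\phi_k(t)\right|\right)=+\infty .
\end{equation*}
\end{theorem}

\begin{proof}
Take $h=g=f_1/(4\|f_1\|)$ in Section~\ref{sec:sine}. Since $\sin\pi t_k=g(t_k)$, the sum is $A_Ng$.
We have $(-1)^kF(k)=-(-1)^kg(k)<0<(-1)^kF(k+\oh)$, so $\delta_k=t_k-k$ lies in $(0,\oh)$. Hence
\begin{equation*}
(-1)^kg(k)=|F(t_k)-F(k)|\leq2\pi\delta_k\leq\pi\sin\pi\delta_k=\pi(-1)^kg(t_k).
\end{equation*}
By~\eqref{eq:key} and~\eqref{eq:tail} with $N=|k|$, the function $g$ satisfies~\eqref{eq:hyp},
and Lemma~\ref{lem:sum} applies.
\end{proof}

\section{Oscillations of the Series in Theorems~\ref{thm:one},~\ref{thm:two} and~\ref{thm:three}}\label{sec:osc}

The estimates above already contain the oscillation result~\cite[Theorem 6.1]{BF14}, as well as its
analogue for the Shannon series from~\cite{BM15}.

\begin{theorem}
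Let $R_N$ be any one of the sequences $S_Nf_1$, $A_Nf_2$ and $A_Ng$ constructed above. Then
\begin{equation*}
\lim_{N\to\infty}\left(\max_{t\in\R}R_N(t)\right)=+\infty
\qquad\text{and}\qquad
\lim_{N\to\infty}\left(\min_{t\in\R}R_N(t)\right)=-\infty .
\end{equation*}
\end{theorem}

\begin{proof}
The Shannon series is the case $h=0$ of $A_N$, and all three functions satisfy~\eqref{eq:hyp} at their
respective nodes. By Lemma~\ref{lem:sum}, the values $R_N(N+\oh)$ and $R_N(N+\tfrac32)$ have opposite
signs for large $N$, and both tend to infinity in modulus.
\end{proof}

\begin{remark}
The method also recovers the rates of~\cite[Theorem 3]{BM15}. Let $0<\psi(N)=o(\log N)$, and apply
Lemma~\ref{lem:slow} with $\epsilon_k=\sup_{N\geq k}\sqrt{\psi(N)/\log(N+2)}$. As in~\eqref{eq:end},
\begin{equation*}
\frac{|(S_Nf)(N+\oh)|}{\psi(N)}\geq\frac{\epsilon_N\log(N+2)}{\pi\psi(N)}
\geq\frac1\pi\sqrt{\frac{\log(N+2)}{\psi(N)}}\longrightarrow+\infty .
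\end{equation*}
\end{remark}

We end with a case that this method does not reach.

\begin{question}
The proof of Theorem~\ref{thm:two} uses $t_k-k\to0$, and so it does not
decide~\cite[Conjecture 2.5]{BF14} on arbitrary complete interpolating sequences.
For which functions of sine type does interpolation at the zeros diverge strongly for some $f\in\PW$?
\end{question}

\end{document}
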